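\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\newcommand{\hdim}{\dim_{\mathrm H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}

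\title{On the largest finite number of base $q$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\U_q$ be the set of points with a unique base $q$ expansion. For almost every $q$ in a fixed left neighbourhood of $2$, and for all $m$ at once, we show that the set of points with exactly $m$ expansions has Hausdorff dimension at most $1-m(1-\hdim\U_q)$, and is empty when this number is negative. Hence in a typical base a point with finitely many expansions has at most $(\log 4+o(1))/(2-q)$ of them. We also show that the constant $\log4$ is optimal, by finding intervals of bases on which the bound is asymptotically attained.
\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$ and write $I_q=[0,\frac1{q-1}]$. The map
$$\pi_q((\epsilon_j)_{j=1}^\infty)=\sum_{j=1}^\infty\epsilon_jq^{-j}$$
sends $\{0,1\}^{\mathbb N}$ onto $I_q$, and the elements of $\Sigma_q(x)=\pi_q^{-1}(x)$ are called the base $q$ expansions of $x$. Put
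$$\U_q^{(m)}=\{x\in I_q:|\Sigma_q(x)|=m\},\qquad \U_q=\U_q^{(1)},\qquad \B_m=\{q\in(1,2):\U_q^{(m)}\neq\emptyset\}.$$
The $k$-Bonacci number $q_k$ is the root in $(1,2)$ of $x^k-x^{k-1}-\dots-1$, and $G=q_2$ is the Golden Ratio. Note that $2-q_k=q_k^{-k}\sim2^{-k}$.

The subject began with the work of R\'enyi \cite{Renyi} and Parry \cite{Parry} on the greedy expansion. Erd\H os, Jo\'o and Komornik \cite{EJK} showed that for $q<G$ every interior point of $I_q$ has a continuum of expansions, and Sidorov \cite{Sid03} showed that in every base this is true of almost every point. The set $\U_q$ is by now well understood. Its codimension
$$\kappa(q)=1-\hdim\U_q$$
is positive, depends continuously on $q$, and tends to $0$ as $q\to2$ \cite{GS,KKL,AK}.

Much less is known for $m\geq2$. Sidorov \cite{Sid09} found the smallest element of $\B_2$ and proved that $[q_3,2)\subset\B_2$. Baker and Sidorov \cite{BS} found the smallest element of $\B_m$ for $m\geq3$. It is also stated in \cite{Sid09} that each $\B_m$ contains a left neighbourhood of $2$, but Baker and Bender \cite{BB} report an error in that proof. Using a theorem of Falconer and Yavicoli \cite{FY} on thick sets, they proved that $\B_m$ contains an interval around $q_k$ whenever $k\geq1.06\log_2m+O(1)$. In the other direction, Baker and Zou \cite{BZ} proved that for almost every $q$ and all $m\geq2$ we have $\hdim\U_q^{(m)}\leq\max\{0,1-2\kappa(q)\}$, and that $\U_q^{(m)}$ is empty if $\kappa(q)>1/2$. This bound does not improve as $m$ grows.

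These results leave open where $\B_m$ begins to have positive measure, or to contain intervals. A closely related question is the typical size of
$$\mathfrak m(q)=\sup\{m\in\mathbb N:\U_q^{(m)}\neq\emptyset\}.$$
A point of $\U_q^{(m)}$ lies in $m$ affine copies of $\U_q$. If these were in general position, their intersection would have codimension $m\kappa(q)$. However, their $m-1$ relative positions are all polynomials in the single parameter $q$, and the expansions of a point may satisfy exact linear relations. Our first theorem shows that the naive count is nevertheless an upper bound.

\begin{customthm}{A}\label{thmA}
There are $q_*<2$ and $m_*\in\mathbb N$ with the following properties.
\begin{enumerate}[(a)]
\item For Lebesgue almost every $q\in(q_*,2)$ we have $\mathfrak m(q)\leq1/\kappa(q)$, and
$$\hdim\U_q^{(m)}\leq1-m\kappa(q)\quad\text{for every }m\leq1/\kappa(q).$$
\item For Lebesgue almost every $q\in(1,q_*]$ we have $\mathfrak m(q)\leq m_*$.
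\end{enumerate}
\end{customthm}

We prove these bounds for the larger set of $x$ for which $\Sigma_q(x)$ has at least $m$ isolated points. We will see that $1/\kappa(q)\leq(\log4+o(1))/(2-q)$ as $q\to2$. Our second theorem shows that the resulting bound on $\mathfrak m(q)$ is asymptotically attained on intervals.

\begin{customthm}{B}\label{thmB}
Let $\epsilon>0$ and let $k$ be sufficiently large. If $2\leq m\leq(1-\epsilon)2^k\log4$, then $\B_m$ contains an open subinterval of $(q_k,q_k+8^{-k})$.
\end{customthm}

\begin{corollary}\label{cor}
Let $b_m$ be either the essential infimum of $\B_m$ or the infimum of its interior. Then
$$\log2\leq\liminf_{m\to\infty}m(2-b_m)\leq\limsup_{m\to\infty}m(2-b_m)=\log4.$$
Moreover, $\operatorname*{ess\,lim\,sup}_{q\to2}\,(2-q)\,\mathfrak m(q)=\log4$.
\end{corollary}

We do not prove that $\mathfrak m(q)\sim1/\kappa(q)$ along a set of full measure, nor that $m(2-b_m)$ converges. Our proof of Theorem \ref{thmB} needs $q$ to be very close to a Pisot number.

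Section \ref{sec:prelim} collects the results we quote. Theorem \ref{thmA} is proved in Section \ref{sec:A}, and Theorem \ref{thmB} and the corollary in Section \ref{sec:B}. The two proofs are independent and each has its own notation.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural and $\one=(1,\dots,1)$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Unique expansions}

Let $J_q=[\frac1q,\frac1{q(q-1)}]$ be the switch region. A sequence is a unique expansion if and only if none of its tails has value in $J_q$. Equivalently, each digit $0$ is followed by a tail of value less than $1$, and each digit $1$ by a tail of value greater than $\frac{2-q}{q-1}$. An isolated point of $\Sigma_q(x)$ has a tail which is a unique expansion. Let $S_k$ be the set of sequences containing neither $01^k$ nor $10^k$.

\begin{lemma}\label{lem:known}
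\begin{enumerate}[(a)]
\item \cite{dVK,KKL} There is a closed null set $\mathcal V$ such that on each component of $(G,2)\setminus\mathcal V$ the unique expansions form a fixed subshift $X$. If $h$ is its topological entropy, then $\hdim\U_q=h/\log q$.
\item \cite{GS} If $q>q_k$ then $\pi_q(S_k)\subset\U_q$.
\item \cite{Sid09} If $q\geq q_3$ then $1\in\U_q-\U_q$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:kappa}
As $q\to2$ we have $\kappa(q)\geq(1-o(1))(2-q)/\log4$.
\end{lemma}

\begin{proof}
By continuity we may assume $q\notin\mathcal V$. Put $\rho=2-q$, $p=\lceil\rho^{-1/4}\rceil$ and $n=p^2$. Since $q^{-j}=(1+o(1))2^{-j}$ for $j\leq p$, no element of $X$ contains $1u$, or its reflection, if $u$ has length $p$ and binary value at most $(1-o(1))\rho$. A random word has such an occurrence at a given position with probability $(1-o(1))\rho$. Two occurrences force disjoint runs of length $\log_2(1/\rho)-O(1)$, so they have joint probability $O(\rho^2)$. By inclusion--exclusion, $X$ has at most $2^n(1-(1-o(1))\rho n)$ words of length $n$. Thus $h\leq\log2-(1-o(1))\rho$, while $\log q=\log2-\rho/2+O(\rho^2)$.
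\end{proof}

\subsection{Power series and entropy}

We use \emph{transversality} in the following form \cite{PS}. There is $\delta>0$ such that, if $g(z)=1+\sum_{n\geq1}g_nz^n$ with $g_n\in\{0,\pm1\}$, then $g(z)<\delta$ implies $g'(z)<-\delta$ for $z\in[0,1/G]$. We also need a theorem of D.~G.~Cantor \cite{Cantor}.

\begin{customthm}{C}\label{thmC}
A power series with integer coefficients which is a quotient of two bounded analytic functions on the unit disc is a rational function.
\end{customthm}

Let $\cD_l$ be the level $l$ dyadic partition of $\R^d$, and put $e_l(\mu)=H(\mu,\cD_l)/(l\log2)$, where $H$ is Shannon entropy. A random level $i$ \emph{component} of $\mu$ is obtained by choosing a cube of $\cD_i$ according to $\mu$, conditioning on it, and rescaling it to the unit cube. Write $p_V$ for the orthogonal projection with kernel $V$. The following is Hochman's inverse theorem \cite[Theorem 2.8]{Hochman}.

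\begin{customthm}{H}\label{thmH}
Given $\epsilon>0$ and $l\in\mathbb N$ there is $\delta>0$ such that the following holds for all large $p$. Let $\mu,\nu$ be probability measures on $[0,1]^d$ with $e_p(\mu*\nu)<e_p(\mu)+\delta$. Then there are subspaces $V_0,\dots,V_p$ such that, for a uniformly chosen $i\leq p$ and random level $i$ components $\mu',\nu'$, with probability at least $1-\epsilon$,
$$e_l(\mu')\geq e_l(p_{V_i}\mu')+\dim V_i-\epsilon,$$
and $\nu'$ gives mass at least $1-\epsilon$ to the $\epsilon$-neighbourhood of a translate of $V_i$.
\end{customthm}

Finally, conditional entropy is \emph{upper semicontinuous}: if $(A_n,\Phi_n)\to(A,\Phi)$ in law, where the $A_n$ take values in a fixed finite set and the $\Phi_n$ in a Polish space, then $\limsup H(A_n|\Phi_n)\leq H(A|\Phi)$.

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{Proof outline}

Fix $m\geq2$ and a compact interval $Q=[q_-,q_+]\subset(G,2)\setminus\mathcal V$. Let $X$ and $h$ be as in Lemma \ref{lem:known}, and put
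$$\gamma=(\log q_--h)/2>0.$$
If $q_-$ is close to $2$ then $\gamma$ is small, and Lemma \ref{lem:kappa} gives
\begin{equation}\label{eq:5gamma}
\log2-h\leq5\gamma.
\end{equation}

We identify a sequence $(a_n)$ with the series $\sum a_nz^n$. Let $Z$ be the set of tuples $a=(a^1,\dots,a^m)$ of distinct sequences, each with a tail in $X$, such that $a^1(\lambda)=\dots=a^m(\lambda)$ for some $\lambda=\lambda(a)$ with $1/\lambda\in Q$. The \emph{relations} of $a$ are the elements of
$$\cR(a)=\{R\in\Q[z]^m:R\cdot\one=0\text{ and }R\cdot a=0\text{ as a power series}\}.$$
There are countably many possibilities for $\cR(a)$. So $Z$ is a countable union of Borel pieces $Z(\cR,n_0)$, on which $\cR(a)=\cR$, the prefixes of length $n_0$ are distinct, and the remaining tails lie in $X$. By transversality $\lambda(a)$ is a simple zero of each $a^i-a^j$. Moreover, for $a,\tilde a$ in the same piece,
\begin{equation}\label{eq:lip}
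|\lambda(a)-\lambda(\tilde a)|=O(\lambda(a)^n)\quad\text{if }a^i-a^j\equiv\tilde a^i-\tilde a^j\bmod z^n\text{ for some }i\neq j.
\end{equation}

Fix a nonempty piece. The \emph{rank} $r(S)$ of $S\subset\{1,\dots,m\}$ is $|S|$ minus the maximal number of relations supported in $S$ that are independent over $\Q(z)$. Every pair has rank $2$. Put $r=r(\{1,\dots,m\})$. Let $\Omega$ be the subshift of sequences $Y=(Y_n)_{n\in\Z}$ in $\{0,1\}^m$ such that all tails of each coordinate $Y^i$ lie in $X$, and $\sum_jR_j\cdot Y_{n-j}=0$ for all $n$ and all $\sum_jR_jz^j\in\cR$. Let $h(\Omega)$ be its topological entropy.

Our first proposition says that relations are the only obstruction to general position. We give $Z$ the metric in which cylinders of length $n$ have diameter $e^{-n}$.

\begin{proposition}\label{prop:dim}
There is a null set $\mathcal N$ such that, for every piece,
$$\hdim\{a\in Z(\cR,n_0):\lambda(a)\notin\mathcal N\}\leq\max\{h,\ h(\Omega)-(r-2)\log q_-\}.$$
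\end{proposition}

The second says that relations cost more entropy than they save.

\begin{proposition}\label{prop:comb}
\begin{enumerate}[(a)]
\item If $h(\Omega)\geq(r-1)(h+\gamma)$, then $m$ is bounded in terms of any lower bound for $\gamma$.
\end{enumerate}
There are also absolute constants $c_0,C_0>0$ such that the following hold when $q_-$ is close enough to $2$ and $m\leq1/\gamma$.
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item If $r(S)=2$ and $|S|>C_0\log(1/\gamma)$, then for $i,j\in S$ the subshift $\{Y^i-Y^j:Y\in\Omega\}$ has entropy less than $h+\gamma$.
\item If there is no such $S$ and $h(\Omega)\geq(r-1)(h+\gamma)$, then $m-r\leq\gamma^{-2/3}$.
\item If $r<m$ then $h(\Omega)\leq rh-c_0$.
\end{enumerate}
\end{proposition}

We prove Proposition \ref{prop:comb} first. For Proposition \ref{prop:dim} we magnify a measure on the piece to obtain a stationary process, in the manner of Furstenberg \cite{Furst}. Theorem \ref{thmH} turns a failure of general position into extremely close overlaps, and Theorem \ref{thmC} turns these into polynomial relations. A comparison of orders of vanishing then shows that these relations already belong to $\cR$.

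\subsection{The cost of relations}

Let $Y$ be a stationary process on $\Omega$. For nonempty $S$ let $Y_S=(Y^i)_{i\in S}$, let $h(S)$ be its entropy, and put
$$g(S)=h(S)-(r(S)-1)h,\qquad p(S)=\mathbb P(E_S),$$
where $E_S$ is the event that the digits $Y_0^i$, $i\in S$, are all equal. Each coordinate has entropy at most $h$. A coordinate which does not raise the rank satisfies a linear recurrence driven by the others, so it does not raise the entropy. Hence $g(S)$ does not increase as $S$ grows. For the same reason $g(S)$ is at most the entropy of $Y^i\pm Y^j$ for distinct $i,j\in S$, because this form and suitable $r(S)-1$ coordinates span all forms modulo the relations.

Fix $S$ with $|S|\geq2$ and $g(S)>0$, and let $\cP$ be the $\sigma$-algebra generated by $Y_S$ at negative times. A relation divisible by $z$ may be divided by $z$. So the constant terms of the relations supported in $S$ have a common kernel $\overline W\subset\R^S$ of dimension $r(S)$. Given $\cP$, the vector $Y_{S,0}$ lies in a translate of $\overline W$. Let $L_i$ be the $i$th coordinate function on $\overline W$. We divide $S$ into \emph{classes}, putting $i$ and $j$ together when $L_i=L_j$. Since $L_i(\one)=1$, the forms of different classes are not proportional. We call $B\subset S$ a \emph{basis} if $(L_i)_{i\in B}$ is a basis of the dual of $\overline W$. For $B'\subset B$ the chain rule gives
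\begin{equation}\label{eq:chain}
h(S)=H(Y_{B,0}|\cP)\leq(r(S)-|B'|)h+H(Y_{B',0}\,|\,\cP,Y_{B\setminus B',0}).
\end{equation}
Write $H_2(c)=-c\log c-(1-c)\log(1-c)$.

\begin{lemma}\label{lem:classes}
Let $A,A'$ be different classes of $S$ and let $B$ be a basis.
\begin{enumerate}[(a)]
\item $g(S)\leq p(A)\log2$ and $h\leq(p(A)+p(A'))\log2$.
\item If $p(S)\geq(1-c)p(A)$ with $c\leq1/2$, then $g(S)\leq p(A)H_2(c)$.
\item For $B'\subset B$, at most $3^{|B'|}$ classes have their form in the span of $(L_j)_{j\in B'}$.
\item Let $i\notin B$, and suppose the expansion of $L_i$ involves $j\in B$ and otherwise only elements of $I\subset B\setminus\{j\}$. Let $u$ be the probability that $Y^j_0$ is determined by $\cP$ and $Y_{I,0}$. Then $g(S)\leq(1-u)\log2$ and $g(S)=O(u^{2/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences between the digits in a class are $\cP$-measurable. So $E_A\in\cP$, and off $E_A$ the digits in $A$ are determined by $\cP$. Apply \eqref{eq:chain} to a basis meeting both $A$ and $A'$. This gives (a). It also gives (b), because on $E_S$ the digit in $A$ equals the digit in $A'$.

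By \eqref{eq:chain} and $g(S)>0$, no basis digit is almost surely determined by $\cP$ and the other basis digits. So the differences between conditionally possible values of $Y_{S,0}$ span $\overline W$. Each $L_i$ takes values in $\{0,\pm1\}$ on these differences, which gives (c).

The first bound in (d) follows from \eqref{eq:chain}. Whenever both values of $Y_0^j$ are possible, the coefficient of $L_j$ in $L_i$ must be $1$ or $-1$, and accordingly $Y_0^i=Y^j_0$ or $Y^i_0=1-Y^j_0$. Thus one of $Y_0^i\mp Y_0^j$ takes a fixed value with probability at least $1-u$, and its entropy is $O(u^{2/3})$.
\end{proof}

\begin{lemma}\label{lem:growth}
There is an absolute $c_1>0$ with the following property. Suppose \eqref{eq:5gamma} holds and $g(S)\geq\gamma$. Suppose also that either $r(S)\geq3$, or $r(S)=2$ and the process $D=(Y^i-Y^j)_{i,j\in S}$ has entropy at least $h+\gamma$. Then $p(S)<(1-c_1)p(A)$ for every class $A$ of $S$.
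\end{lemma}

\begin{proof}
Suppose $p(S)\geq(1-c_1)p(A)$ with $c_1$ small. It suffices to show that $p(A)=O(\gamma)$, since Lemma \ref{lem:classes}(b) then gives $g(S)<\gamma$.

If $r(S)\geq3$, apply \eqref{eq:chain} to a triple $B'$ meeting $A$. Its digits have conditional entropy at most $2\log2$ off $E_A$, and at most $\log2+H_2(c_1)+c_1\log3$ on $E_A$. Hence
$$0<g(S)\leq2(\log2-h)-p(A)\bigl(\log2-H_2(c_1)-c_1\log3\bigr).$$

If $r(S)=2$, then at each time when all digits in $S$ agree, replace the common digit by an independent fair coin. The new process may leave $X$, but it satisfies the same relations and has the same values of $p$. Its entropy is that of $D$ plus $p(S)\log2$. The proof of Lemma \ref{lem:classes}(b), with $\log2$ in place of $h$, gives
$$h+p(S)\log2\leq\log2+p(A)H_2(c_1).$$
In both cases \eqref{eq:5gamma} gives $p(A)=O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:comb}]
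In (a), (c) and (d) we take $Y$ of maximal entropy. In (a) and (c) this gives $g(S)\geq(r-1)\gamma$ for all nonempty $S$.

(a) Since $h(\Omega)\leq rh$, we have $r\leq1+h/\gamma$. By Lemma \ref{lem:classes}, each $S$ with $|S|\geq2$ has at most $3^r$ classes, and each class satisfies $p(A)\geq p(S)+c(\gamma)$. So after passing to classes at most $1+1/c(\gamma)$ times we reach singletons.

(d) Take $S=\{1,\dots,m\}$. If $g(S)>0$, then Lemma \ref{lem:classes}(d) shows that $g(S)$ is less than $\log2$ by an absolute constant. The claim follows because $h$ is close to $\log2$.

(b) Suppose that the entropy is at least $h+\gamma$, and choose $Y$ so that $Y^i-Y^j$ has entropy at least $h+\gamma$. Modulo relations, all differences within $S$ are proportional over $\Q(z)$, so they all have the same entropy. Thus Lemma \ref{lem:growth} applies to every subset of $S$ with at least two elements. Form a tree by passing repeatedly to classes. Each vertex has at most $9$ children. All of them have $p\geq\gamma$, and at most one has $p<0.45$. Since $p$ grows geometrically along branches, the tree has $O(\log(1/\gamma))$ vertices. Its leaves are the elements of $S$, so $|S|\leq C_0\log(1/\gamma)$.

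(c) Let $|S|\geq2$ and let $B$ be a basis of $S$. Since $m\leq1/\gamma$, \eqref{eq:5gamma} gives
\begin{equation}\label{eq:def}
|B|\log2-H(Y_{B,0}|\cP)=O(1).
\end{equation}
As $H(Y_{B,0})\leq2\log2+(1-p(S))|B|\log2$, it follows that $r(S)p(S)=O(1)$.

Start with $I=\emptyset$. As long as some $L_i$ involves $s\geq2$ elements of $B\setminus I$, add them to $I$. Given $\cP$ and the digits previously added, a linear form with nonzero coefficients in the $s$ new digits takes one of two values. By the Littlewood--Offord inequality \cite{Erdos}, this leaves a proportion at most $\min\{3/4,Cs^{-1/2}\}$ of the $2^s$ patterns. So by \eqref{eq:def} the procedure ends with $|I|=O(1)$. Each $L_i$ then involves at most one element of $B\setminus I$.

For $j\in B\setminus I$ let $u_j$ be the probability that $Y_0^j$ is determined by $\cP$ and $Y_{I,0}$. By \eqref{eq:def}, $\sum u_j=O(1)$. Let $t$ be the number of $j\in B\setminus I$ involved in some $L_i$ with $i\notin B$. For these $j$, Lemma \ref{lem:classes}(d) gives $u_j\geq c(r\gamma)^{3/2}$. As $t\leq r$, we get $t=O(\gamma^{-3/5})$. By Lemma \ref{lem:classes}(c), only $O(\gamma^{-3/5})$ classes are not contained in $B$.

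If $p(A)\leq0.9$ and the form of $A$ involves $j\in B\setminus I$, then $u_j\geq0.1$. Hence only $O(1)$ classes have $p(A)\leq0.9$. These include all classes of rank at least $3$. Indeed, a triple of rank $3$ has entropy at least $2h$, whereas three digits which agree with probability at least $0.9$ have entropy less than $1.2$. Every other class has $O(\log(1/\gamma))$ elements by hypothesis. In summary, all but $r(S)+O(\gamma^{-3/5}\log(1/\gamma))$ elements of $S$ lie in $O(1)$ classes of rank at least $3$.

Form a tree from $\{1,\dots,m\}$ by passing repeatedly to classes of rank at least $3$. As in (b), it has $O(\log(1/\gamma))$ vertices. Each vertex $S$ other than the root has $p(S)\geq(r-1)\gamma$, and so $r(S)=O(\gamma^{-1/2})$. Summing over the vertices gives $m-r=O(\gamma^{-3/5}\log^2(1/\gamma))$.
\end{proof}

\subsection{Projections of stationary processes}

In this subsection $Y$ is an ergodic process on $\Omega$ with entropy $h(Y)$, and $1/\lambda\in Q$. Put $\chi=\log(1/\lambda)$, $Y_1^n=(Y_1,\dots,Y_n)$, $Y^+(z)=\sum_{n\geq1}Y_nz^n$, $y=Y^+(\lambda)$ and $y^{(n)}=\sum_{j=1}^nY_j\lambda^j$. For a subspace $W\subset\R^m$ let
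$$\sigma(W)=H(Y_1\,|\,Y_{\leq0},\,p_Wy).$$
Write $H^{t}$ for entropy with respect to a grid of cubes of side $\lambda^t$. Part (a) of the next lemma is a form of the formula of Feng and Hu \cite{FH}. Part (b) adapts Hochman's argument for self-similar measures \cite{Hochman}. For ergodic measures on the line, see Jordan and Rapaport \cite{JR}.

\begin{lemma}\label{lem:proj}
\begin{enumerate}[(a)]
\item $H^n(p_Wy)=n(h(Y)-\sigma(W))+o(n)$, and the same holds conditionally on $Y_{\leq0}$.
\item Suppose $\sigma(W')<\sigma(W)+\chi$ whenever $W'\supset W$ and $\dim W'=\dim W+1$. Then $H^{Cn}(p_Wy^{(n)})-H^n(p_Wy^{(n)})=o(n)$ for every $C>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cube $\zeta$ of side $\lambda^n$ containing $p_Wy$ is determined by $Y_1^n$ up to $O(1)$ choices. So
$$H(\zeta)=H(Y_1^n)-\sum_{j<n}H(Y_{j+1}|Y_1^j,\zeta)+O(1).$$
The pair $(Y_1^j,\zeta)$ determines $p_W\sum_{i\geq1}Y_{j+i}\lambda^i$ to within $O(\lambda^{n-j})$. Each summand is at least $\sigma(W)$, and by upper semicontinuity it tends to $\sigma(W)$ as $j,n-j\to\infty$. For the conditional version, note that the mutual information of $Y_{\leq0}$ and $Y_1^n$ is $o(n)$.

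(b) Put $\alpha=(h(Y)-\sigma(W))/\chi$. Let $\mu_j$ be the conditional law of $p_W\sum_{i\geq1}Y_{j+i}\lambda^i$ given $Y_{\leq j}$. By (a), $\E\,e_l(\mu_0)\to\alpha$, and $\E\,e_l(p_{V_0}\mu_0)$ has a limit greater than $\alpha-1$ for each line $V_0\subset W^\perp$. The measure $\mu_0$ is a mixture of copies of $\mu_j$ scaled by $\lambda^j$. So if $2^{-i}\asymp\lambda^j$ and the line $V$ is within $2^{-l_0}$ of $V_0$, concavity gives
$$H(p_V\mu_0,\cD_{i+l_0}|\cD_i)\geq\E[H(p_{V_0}\mu_j,\cD_{l_0})\,|\,Y_{\leq0}]-O(1).$$
The same holds without the projections. Take $l_0$ large, average over $j$, and use the mean ergodic theorem and the compactness of the space of lines. We find $c>0$ such that, with probability tending to $1$ as $l\to\infty$, the measure $\mu'=\mu_0$ satisfies
\begin{equation}\label{eq:unsat}
e_l(\mu')\geq\alpha-o(1)\quad\text{and}\quad e_l(p_V\mu')\geq\alpha-1+c-o(1)\text{ for all lines }V.
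\end{equation}

Let $\mu$ be the law of $p_Wy+b$, where $b$ is chosen so that almost every point has normal binary coordinates. On average over $i$, a level $i$ component of $\mu$ is then, up to mass $o(1)$, a mixture of whole copies of $\mu_j$ with $\lambda^j\asymp2^{-i-\sqrt l}$. By concavity, most components of $\mu$ satisfy \eqref{eq:unsat}. The average of $e_l$ over the components tends to $\alpha$, so most of them also satisfy $e_l(\mu')\leq\alpha+o(1)$. Hence, for small $\epsilon$ and large $l$, most components fail the inequality in Theorem \ref{thmH} for every nonzero subspace.

Put $A=\lambda^{-n}p_Wy^{(n)}$ and $B=\lambda^{-n}p_W(y-y^{(n)})+b$, so that $B$ has law $\mu$. Choose $n'$ with $2^{-n'}\asymp\lambda^{(C-1)n}$, and take $l\ll p\ll n$. Let $f(i)$ be the mutual information between the level $i$ cubes containing $A$ and $B$. Adjacent blocks of $Y$ of length $O(n)$ have mutual information $o(n)$, so $f(n'+p)=o(n)$. Given both level $i$ cubes, the joint law of the level $i+p$ cubes has mean relative entropy $f(i+p)-f(i)$ with respect to the product of the two components. By Pinsker's inequality, these laws are close in total variation for most $i<n'$ and most pairs of cubes.

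By (a), the average over $i<n'$ of $H(A+B,\cD_{i+p}|\cD_i)$ tends to $\alpha p\log2$. So the convolution of the two components has average $e_p$ at most $\alpha+O(1/p)$, while the component of $B$ has average $e_p$ tending to $\alpha$. Convolution cannot lower $e_p$ by more than $O(1/p)$. Hence Theorem \ref{thmH} applies to most pairs, and by the previous paragraph most of the subspaces it provides are zero. So the components of $A$ are concentrated near a point at most scales, and their average $e_p$ is as small as we please. This says that $H(A,\cD_{n'}|\cD_0)=o(n)$.
\end{proof}

We detect overlaps using determinants, an idea found in Rapaport's work \cite{Rap}.

\begin{lemma}\label{lem:dioph}
There is a null set $\mathcal N$ such that for $\lambda\in[\frac12,\frac23]\setminus\mathcal N$ and each $L$ there is $C$ with the following property. Let $n$ be large, and let $\Delta$ be a determinant of size at most $m$ whose entries are polynomials of degree at most $n$ with coefficients in $\{0,\pm1\}$. If $z^L\nmid\Delta$, then $|\Delta(\lambda)|\geq e^{-Cn}$.
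\end{lemma}

\begin{proof}
These determinants are uniformly bounded on $|z|\leq3/4$ and have a nonzero integer coefficient of index less than $L$. By compactness there are $K$ and $c$ with $\max_{j\leq K}|\Delta^{(j)}|\geq c$ on $[\frac12,\frac23]$. Hence $\Leb\{|\Delta|<t\}=O(t^{1/K})$. There are $e^{O(n)}$ determinants for each $n$, so the Borel--Cantelli lemma applies.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $\lambda\notin\mathcal N$, and let $P$ be a plane containing $\one$ with $\sigma(P)>h$. Then there is an integer $w\geq2$ with $h(Y)\geq\sigma(P)+(w-2)\chi$, and there are $m-w$ independent vectors $R\in\Q[z]^m$ such that $R\cdot\one=0$ and $R\cdot Y^+$ is determined by $Y_{\leq0}$ and $p_Py$.
\end{lemma}

\begin{proof}
Choose $W\supset P$ of maximal dimension $w$ subject to $\sigma(W)\geq\sigma(P)+(w-2)\chi$. This gives the bound on $h(Y)$, and Lemma \ref{lem:proj}(b) applies to $W$. Let $\cG_j$ be generated by $Y_{\leq j}$ and $p_Wy$. This is a stationary filtration. Let $\mathcal W\subset\R((z))^m$ be the span of $\one$ and of the differences of points in the support of the law of $Y^+$ given $\cG_0$.

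We claim that $\dim\mathcal W\leq w$ almost surely. Otherwise there are $L$ and $c$ such that, with probability at least $c$, the following holds. Some $w+1$ values of $Y_1^L$ each have conditional probability at least $c$, and their differences, divided by $z$ and taken together with $\one$, have a $(w+1)$-minor not divisible by $z^L$. Let $\zeta$ be the cube of side $\lambda^{Cn}$ containing $p_Wy^{(n)}$. Then $H(\zeta|\cG_0)=o(n)$. So for some $j<n-L$ the mutual information of $Y_{j+1}^{j+L}$ and $\zeta$ given $\cG_j$ is $o(1)$, and with positive probability all $w+1$ values remain possible when $\zeta$ is given too. We obtain $w+1$ words of length $n$ which agree up to time $j$, continue with these values, and have the same $\zeta$. Their differences, divided by $z^{j+1}$ and evaluated at $\lambda$, lie within $O(\lambda^{(C-1)n})$ of $W$. Since $\one\in W$, the corresponding minor is $O(\lambda^{(C-1)n})$ at $\lambda$. For large $C$ this contradicts Lemma \ref{lem:dioph}.

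Conditioning on $\cG_1$ instead of $\cG_0$ can only shrink $\mathcal W$. By stationarity and ergodicity, $\mathcal W$ is therefore almost surely constant. Let $w'\leq w$ be its dimension. It remains to show that $\mathcal W$ is defined over $\Q(z)$, for we may then take the vectors $R$ from its annihilator.

Order the positions $(n,i)$ lexicographically, and let $\cG_{n,i}$ be generated by $\cG_{n-1}$ and $Y_n^1,\dots,Y_n^i$. Call $i$ a \emph{pivot} if $(1,i)$ is the first nonzero position of an element of $\mathcal W$. There are $w'$ pivots, and given $\cG_0$ every digit in another coordinate is determined by the earlier digits. If this were also true of some pivot, we would have $\sigma(W)\leq(w'-1)h$. But $\sigma(W)>h+(w-2)\chi\geq(w'-1)h$. So for each pivot $i$, with positive probability $Y_1^i$ is not determined by $\cG_{1,i-1}$. This has two consequences.

First, for each pivot $i$ there is an element of $\mathcal W$ with coefficients in $\{0,\pm1\}$ and first nonzero position $(1,i)$. After division by $z$, their pivot columns form a matrix that is invertible over $\Z[[z]]$. Hence the basis of $\mathcal W$ which is the identity on the pivot columns has entries in $\Z[[z]]$.

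Second, $\E[Y^+|\cG_{1,i}]-\E[Y^+|\cG_{1,i-1}]$ lies in $\mathcal W$, and with positive probability its first nonzero position is $(1,i)$. By stationarity and the orthogonality of martingale differences, the expected sum of the squares of its coefficients is
$$\sum_{n\geq1}\E\,\bigl|\E[Y_0|\cG_{1-n,i}]-\E[Y_0|\cG_{1-n,i-1}]\bigr|^2\leq m.$$
So $\mathcal W$ also has a basis with entries in the Hardy space $H^2$. Functions in $H^2$ are quotients of bounded analytic functions. By Cramer's rule, so are the entries of the first basis, and Theorem \ref{thmC} shows that they are rational.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dim}}

Suppose the dimension exceeds some $\sigma>h$. We must show that $h(\Omega)\geq\sigma+(r-2)\log q_-$. By Frostman's lemma the set carries a probability measure $\theta$ giving mass $O(e^{-\sigma n})$ to each cylinder of length $n$.

Let $\cR'$ be the countable set of $R\in\Q[z]^m\setminus\cR$ with $R\cdot\one=0$. For $R\in\cR'$ the function $R\cdot a$ has a zero of some finite order $s=s_R(a)\geq1$ at $\lambda=\lambda(a)$. Define
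$$\ell_R(a,Y)=\frac{(R\cdot Y^+)^{(s-1)}(\lambda)}{(R\cdot a)^{(s)}(\lambda)},\qquad
\Phi(a,Y)=\bigl(a,\,(s_R(a))_R,\,Y_{\leq0},\,(\ell_R-\ell_{R'})_{R,R'\in\cR'}\bigr).$$

Let $a,\tilde a$ have law $\theta$, agree in their first $n$ digits, and be independent given these digits. Let $Y,\tilde Y$ be their shifts by $n$ places, padded with zeros on the left. We claim that the distance between $\Phi(a,Y)$ and $\Phi(\tilde a,\tilde Y)$, in a product metric, tends to zero in probability as $n\to\infty$. By martingale convergence, $s_R(\tilde a)=s_R(a)=s$ with probability tending to $1$. By \eqref{eq:lip}, $\tilde\lambda=\lambda(\tilde a)$ is within $O(\lambda^n)$ of $\lambda$. Now
$$z^nR\cdot(Y^+-\tilde Y^+)=R\cdot a-R\cdot\tilde a.$$
At $\lambda$ the derivatives of the right side of order less than $s-1$ are $O(\lambda^{2n})$, and the derivative of order $s-1$ is $(\tilde\lambda-\lambda)(R\cdot\tilde a)^{(s)}(\tilde\lambda)+O(\lambda^{2n})$. Hence
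$$\ell_R(a,Y)-\ell_R(\tilde a,\tilde Y)=(\tilde\lambda-\lambda)\lambda^{-n}+o(1).$$
The main term does not depend on $R$, which proves the claim.

Now choose $n$ uniformly in $\{1,\dots,N\}$. Given $n$ and the first $n$ digits, $\Phi(\tilde a,\tilde Y)$ is independent of $Y_1$. So $H(Y_1|\Phi(\tilde a,\tilde Y))\geq\sigma-O(1/N)$. Take a limit in law of $(a,(s_R(a))_R,Y)$ along a sequence $N\to\infty$. In the limit $a$ has law $\theta$, and given $a$ the process $Y$ is stationary on $\Omega$. The claim and upper semicontinuity give $H(Y_1|\Phi(a,Y))\geq\sigma$. The ergodic component of $Y$ is determined by $Y_{\leq0}$. So we can fix $a$, with $\lambda=\lambda(a)\notin\mathcal N$, and an ergodic $Y$ such that
$$H(Y_1|\cG^*)\geq\sigma,\quad\text{where $\cG^*$ is generated by $Y_{\leq0}$ and all the }\ell_R-\ell_{R'}.$$

The vector $v=a'(\lambda)$ has distinct entries. When $R$ is the difference of the $i$th and $j$th unit vectors, $\ell_R=(y_i-y_j)/(v_i-v_j)$. Thus $p_Py$ is $\cG^*$-measurable for $P=\operatorname{span}(\one,v)$, and $\sigma(P)\geq\sigma$. Apply Lemma \ref{lem:rational}. If $w\geq r$ we are done.

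If $w<r$, then one of the $m-w$ vectors $R$ given by the lemma lies in $\cR'$. For this $R$ the variable $\ell_R$ is $\cG^*$-measurable, and therefore so are all the differences $y_i-y_j$. Since $\pi_{1/\lambda}$ is injective on the subshift $X$, these differences and the first $n$ digits of one coordinate determine $Y_1^n$ up to $O(1)$ choices. Hence $\sigma\leq\sigma(\R\one)\leq h$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thmA}}

For $q<G$ an isolated expansion ends in $0^\infty$ or $1^\infty$, so a point can have two of them only if $q$ is algebraic. We may therefore work in intervals $Q$ as above. If $q\in Q$ and $x$ has $m$ isolated expansions, then $(q,x)=(1/\lambda(a),a^1(\lambda(a)))$ for some $a\in Z$. By \eqref{eq:lip}, on each piece this map multiplies dimension by at most $1/\log q_-$. For a planar set of dimension $s$, almost every vertical section has dimension at most $s-1$ if $s\geq1$, and is empty if $s<1$ \cite[Chapter 7]{Falconer}. We discard the bases with $1/q\in\mathcal N$.

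(a) Let $q_*$ be close to $2$ and $Q\subset(q_*,2)$. The set of points with at least $m$ isolated expansions decreases with $m$. So it suffices to treat $m\leq1+1/\kappa(q_-)$, and then $m\leq1/\gamma$.

Suppose a piece has a set $S$ as in Proposition \ref{prop:comb}(b). By compactness, the shifts of its elements approach $\Omega$ uniformly. So for $i,j\in S$ the difference $a^i-a^j$ has $O(e^{(h+\gamma)n})$ possible prefixes of length $n$. By \eqref{eq:lip} the corresponding bases form a null set, and we discard them.

For any other piece we use Proposition \ref{prop:dim}. If $h(\Omega)<(r-1)(h+\gamma)$, its planar image has dimension at most $(h+\gamma)/\log q_-<1$. If $r=m$, the dimension is at most
$$\frac{mh}{\log q_-}-(m-2)=2-m\kappa(q_-).$$
In the remaining case, Proposition \ref{prop:comb}(d) bounds the dimension by $2-r\kappa(q_-)-c_0$. This is less than $2-m\kappa(q_-)$, because $(m-r)\kappa(q_-)=O(\gamma^{1/3})$ by Proposition \ref{prop:comb}(c). Now take vertical sections, and let $Q$ shrink through intervals with rational endpoints.

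(b) For $Q\subset(G,q_*]$ the number $\gamma$ is bounded below. By Proposition \ref{prop:comb}(a) there is $m_*$ such that for $m>m_*$ every piece has $h(\Omega)<(r-1)(h+\gamma)$. As above, almost every vertical section is then empty. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

\subsection{Proof outline}

Fix $\epsilon$, $k$ and $m$ as in the theorem. Constants may depend on $\epsilon$ but not on $k$ or $m$. Put $\beta=q_k$ and $\rho=\beta^{-k}=2-\beta$. Most of the work goes into the following proposition.

\begin{proposition}\label{prop:open}
There is a nonempty open set $\mathcal O\subset(\beta,\beta+8^{-k})\times(10\rho,1-10\rho)^m$ such that for each $(q,y)\in\mathcal O$ there is $t\in[-\rho,\rho]$ with $y_i+t\in\U_q$ for all $i$.
\end{proposition}

We choose $t$ one scale at a time. When the $m$ points are in random position, the admissible choices behave like a supercritical branching process, as for Mandelbrot's random cutouts \cite{Mand}. This is where $\log4$ appears. The difficulty is that one rare configuration can end all the branches at once.

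In base $\beta$ the configuration at each scale is essentially a point of a torus, as in the arithmetic codings of \cite{Schmidt}, and different branches merge exactly. If $q$ is slightly larger than $\beta$, then the choice between two merging branches moves the torus point at much later times. We pick $q$ so that every time is influenced by many such choices, and we use them to avoid the rare configurations. The use of many independent perturbations to obtain a stable intersection goes back to Moreira and Yoccoz \cite{MY}. Here there is only one parameter, and the perturbations come from the choice of $t$.

\subsection{Arithmetic in base $\beta$}

Let $Tx=\beta x\bmod1$ on $[0,1)$. If the word of a level $n$ cylinder ends in exactly $j$ ones, then $j<k$ and $T^n$ maps the cylinder onto $[0,\beta^{-1}+\dots+\beta^{-(k-j)})$. The image of Lebesgue measure under $T$ has density at most $2/\beta$. By the formula in \cite{Parry}, the invariant Parry measure has a decreasing density bounded by $1+O(k\rho)$.

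The number $\beta$ is a Pisot unit with minimal polynomial $P(x)=x^k-x^{k-1}-\dots-1$. Its other conjugates $z$ satisfy $z^k(2-z)=1$, and hence
$$3^{-1/k}\leq|z|\leq1-ck^{-3}.$$
Indeed, $|z|>1-ck^{-3}$ would give $|1-z|^2\leq|2-z|^2-1=O(ck^{-2})$, and then $P(z)\neq0$ if $c$ is small. Let $\Lambda=\Z[\beta]$. For $\delta\in\Lambda$ let $\|\delta\|$ be the largest modulus of its other conjugates, and call $\max\{|\delta|,\|\delta\|\}$ its \emph{height}. Suppose $\delta\neq0$ has height at most $A$. Then $|\delta|\geq A^{-k}$. Also, its coordinates in the basis $\beta^{-1},\dots,\beta^{-k}$ are at most $k^{O(1)}A$. This follows from the usual formula for the dual basis under the trace, since $\beta^k/P'(\beta)=\beta(\beta-1)/((k+1)\beta-2k)$ is bounded in every embedding.

For $x,x+\delta\in[0,1)$ write $\delta_n=T^n(x+\delta)-T^nx$. Call the time $n$ \emph{active} if $\operatorname{dist}(\delta_n,\Z)\geq1/8$.

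\begin{lemma}\label{lem:active}
If no time in $[n,n+p+k]$ is active and $T^jx\in[3\rho,1-3\rho]$ for $n\leq j\leq n+p$, then $|\delta_n|\leq2\rho\beta^{-p}$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be $\delta_j$ minus the nearest integer. In the given range $\theta_{j+1}=2\theta_j-\rho\delta_j$, so $|\theta_j|\leq2\rho$ for $n\leq j\leq n+p$. The condition on $T^jx$ then forces $\delta_j=\theta_j$. Hence $\delta_{n+p}=\beta^p\delta_n$.
\end{proof}

\begin{lemma}\label{lem:sync}
There is $L=k^{O(1)}$ such that, for all $\delta\in\Lambda$ with $\|\delta\|\leq2^{k+1}$,
$$\Leb\{x:x,x+\delta\in[0,1),\ \delta_L\neq0\}\leq e^{-k^3}.$$
\end{lemma}

\begin{proof}
Since $\delta_{n+1}-\beta\delta_n\in\{0,\pm1\}$, we have $\|\delta_n\|\leq k^4$ for $n\geq k^5$. We first assume $\|\delta\|\leq k^4$, a bound which persists, and show that $\Leb\{\delta_N\neq0\}\leq1/k$ for some $N=k^{O(1)}$.

Using $\beta=2-\beta^{-k}$, induction on $n$ gives integers $b_n$ with
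$$\delta_n=b_n-\sum_{j=1}^k\beta^{-j}b_{n-k-1+j},$$
where $b_{-k},\dots,b_0$ are $k^{O(1)}$. The weights sum to $1$ and $|\delta_n|<1$, so $b_n$ lies between the least and the greatest of its $k$ predecessors. By telescoping, $S=\sum_{j\leq N}\delta_j$ satisfies $|S|\leq k^{O(1)}$, uniformly in $N$.

Let $I$ be a cylinder of level $n<N$ with $I+\delta\subset[0,1)$. Suppose that all cylinders of level $n$ or $n+1$ meeting $I\cup(I+\delta)$ have the maximal length for their level, up to a factor $1-O(2^{-k/2})$. The cylinders excluded by these conditions cover a set of $x$ of measure $O(2^{-k/2}+\beta^{-n})$. We compare the means of $\delta_j$ on the two children of $I$. For $j\leq n$ the function $\delta_j$ is nonincreasing on $I$. If $n$ is active somewhere on $I$, then $\delta_n$ drops by $1-o(1)$ at a relative position in $[\frac18-o(1),\frac78+o(1)]$. For $j>n$, the mean of $T^j$ on each child, and on its translate by $\delta$, is $\frac12+O(2^{-k/2}+N\rho)$. So if $n$ is active somewhere on $I$, the means of $S$ on the two children differ by at least $1/5$. The orthogonality of martingale differences now gives
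$$\sum_{n<N}\Leb\{x:n\text{ is active}\}\leq k^{O(1)},$$
with an exponent that does not depend on the power $N$ of $k$. Outside a set of measure $O(N\rho)$, the orbit of $x$ stays in $[3\rho,1-3\rho]$ up to time $N$. If also $\delta_N\neq0$, then $|\delta_n|\geq k^{-4k}$ for all $n\leq N$, and by Lemma \ref{lem:active} any $k^2$ consecutive times include an active one. The claim follows.

Now take a general $\delta$. Cut the domain at the discontinuities of $T^nx$ and $T^n(x+\delta)$, and let $u_n\beta^n$ be the number of pieces with $\delta_n\neq0$. Then $u_n=O(1)$. For $n\geq k^5$ the claim gives $\Leb\{\delta_{n+N}\neq0\}\leq u_n/k$. An interval of length $s$ contains $O(s\beta^j+1)$ discontinuities of $T^j$, so
$$u_{n+2N}\leq Cu_n/k+C\beta^{-N}u_n\leq u_n/2.$$
Iterating this proves the lemma.
\end{proof}

Let $V$ be the product of the other archimedean completions of $\Q(\beta)$, so that $\Lambda$ is a lattice in $\R\times V$. Put $\T=(\R\times V)/\Lambda$ and $\phi(x)=(x,0)+\Lambda$. Multiplication by $\beta$ is an automorphism of $\T$. The characters of $\T$ are indexed by $\chi\in\Lambda$, and take the value $\exp(2\pi i\chi x/P'(\beta))$ at $\phi(x)$.

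We call $u\in[0,1)$ a \emph{lift} of $\xi\in\T$ if $\xi=(u,v)+\Lambda$ with $\|v\|\leq2^k$. A point has at most $e^{O(k^2)}$ lifts. There is a coupling $(\xi,u)$ of Haar measure and the Parry measure in which $u$ is a lift of $\xi$, with $\|v\|=O(k^3)$. To obtain it, take a limit in law of $(\phi(\beta^nx),T^nx)$, where $x$ has the Parry distribution. By Lemma \ref{lem:sync},
\begin{equation}\label{eq:regular}
\mathbb P(T^Lu'\neq T^Lu\text{ for some lift $u'$ of }\xi)\leq e^{-k^2}.
\end{equation}

\subsection{Random configurations}

Put $w=\lfloor k/10\rfloor$ and $M=\lceil2^{\epsilon w/2}\rceil$, and take $L$ to be a multiple of $w$. A \emph{gap of level $j<2w$} is a component of $T^{-j}J_\beta$. There are $2^j$ of them, each of length $\beta^{-j}|J_\beta|$ and within $O(\rho)$ of an odd multiple of $2^{-j-1}$. So a point is within $O(\rho)$ of at most one gap of level less than $2w$.

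A \emph{state} is a vector $y$ with at most $m$ coordinates, all in $[0.9\rho,1-0.9\rho]$. A \emph{step} is an element of
$$\Gamma=10\rho\beta^{-w}\Z\cap[-\rho/2,\rho/2].$$
The step $t$ \emph{leads to} $(T^w(y_i+t))_i$. It is \emph{$a$-safe} if every $y_i+t$ is at distance at least $a\rho\beta^{-w}$ from all gaps of level less than $w$. A $1$-safe step leads to a vector with coordinates in $[\rho,1-\rho]$. We call $y$ \emph{$a$-rich} if it has at least $M$ steps that are $a$-safe. We call it \emph{sound} if either it is not $1$-rich, or at least $\sqrt M$ of its $1$-safe steps lead to $2$-rich states.

\begin{lemma}\label{lem:rich}
A vector of at most $m$ independent points of $[0,1)$, each with density at most $1+2^{-k/2}$, is $2$-rich with probability at least $c$.
\end{lemma}

\begin{proof}
We have $|J_\beta|=(1+O(k\rho))2^{-k-1}$. So one coordinate prevents a given step from being $2$-safe with probability at most $(w+O(1))2^{-k-1}$. If $|t-t'|\geq10\rho\beta^{-j}$, it does so for both $t$ and $t'$ with probability at most $(j+O(1))2^{-k-1}$, because only gaps of level less than $j$ are long enough. Let $F_t$ be the event that $t$ is $2$-safe. Since $m2^{-k-1}\leq(1-\epsilon)\log2$,
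$$\mathbb P(F_t)\geq c\,2^{-(1-\epsilon)w},\qquad\mathbb P(F_t\cap F_{t'})\leq C\,2^{(1-\epsilon)j}\,\mathbb P(F_t)\mathbb P(F_{t'}).$$
The proportion of pairs at distance about $\rho\beta^{-j}$ is $O(2^{-j})$. So $\sum_t1_{F_t}/\mathbb P(F_t)$ has mean $|\Gamma|\asymp2^w$ and second moment $O(|\Gamma|^2)$. By the Paley--Zygmund inequality, with probability at least $c$ there are at least $c2^{\epsilon w}\geq M$ steps that are $2$-safe.
\end{proof}

Let $\Theta=\{\sum_{0\leq j<L/w}t_j\beta^{-jw}:t_j\in\Gamma\}$. For $\xi\in\T^{m'}$ with $m'\leq m$, let $\cC(\xi)$ be the set of states $(T^Lu_i)_i$ with the following two properties. For some $\tau\in\Theta$, each $u_i$ is a lift of $\xi_i+\phi(\tau)$. Moreover, $T^L$ is defined and continuous on the interval of radius $0.8\rho\beta^{-L}$ about each $u_i$.

A $1$-safe step $t$ leads from $\cC(\xi)$ to $\cC(\beta^w\xi)$. To see this, replace $u_i$ by $T^w(u_i+\beta^{-L}t)$ and $\tau$ by $\beta^w(\tau-t_0+\beta^{-L}t)$. The $V$-coordinate stays within the required bound, since $(1-ck^{-3})2^k+O(\beta^w)\leq2^k$.

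\begin{lemma}\label{lem:sound}
Let $\xi$ be Haar distributed and let $L\leq K\leq k^{O(1)}$. With probability at least $1-e^{-K}$, every state in $\cC(\xi)$ is sound. With probability at least $1-e^{-L}$, we have $|\cC(\xi)|\leq e^{k^3L}$.
\end{lemma}

\begin{proof}
Fix one of the at most $\beta^L$ values of $\tau$. The coupling above gives independent Parry distributed points $y_i=T^Lu_i$. By \eqref{eq:regular}, except with probability $(me^{-k^2})^K$, there is a set of at most $K$ coordinates outside which all states arising from $\tau$ agree with $y$. Taking $K=L$ gives the second statement.

For the first statement, fix the set of exceptional coordinates. Each of them makes an interval of steps unsafe, and we fix these intervals too. There are $e^{O(kK)}$ choices. Reveal those other coordinates which lie within $2\rho$ of a gap of level less than $w$. This determines the set of $1$-safe steps. The revealed coordinates are far from all gaps with level in $[w,2w)$, so they do not affect whether the next state is rich.

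Suppose there are at least $M$ such steps $t$. Take them in turn, and reveal the coordinates for which $y_i+t$ is within $3\rho\beta^{-w}$ of a gap with level in $[w,2w)$. This decides whether $t$ leads to a $2$-rich state, ignoring the exceptional coordinates. A coordinate revealed for one $t$ has no effect on any other. At each stage the unrevealed coordinates are independent, and are conditioned only to avoid a set of measure $O(4^w\rho)$. So Lemma \ref{lem:rich} applies to the points $T^w(y_i+t\bmod1)$, and each $t$ succeeds with conditional probability at least $c$. Except with probability $e^{-c'M}$ there are at least $cM/2$ successes. Each exceptional coordinate spoils at most one of them. Since $M$ exceeds every fixed power of $k$, the union bound finishes the proof.
\end{proof}

\subsection{Families of merging paths}

Let $\ell$ be the least multiple of $w$ exceeding $k^5L$. A \emph{path} from a state $y$ is a sequence of $1$-safe steps $t_0,\dots,t_{\ell/w-1}$, each leading to a $2$-rich state. Let $d_1,\dots,d_\ell\in\{0,1\}^m$ be the vectors of digits read along the way, and put
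$$C(z)=\sum_jt_jz^{jw}\one-\sum_nd_nz^n,\qquad g=\beta^{-1}C'(\beta^{-1})\in\Lambda^m.$$
The path ends at $\beta^\ell(y+C(\beta^{-1}))$. The vector $g$ has height $e^{O(\ell)}$, and measures how the end moves when the base changes.

Call $\xi\in\T^m$ \emph{good} if all states in $\cC(\beta^{jw}\xi)$ are sound for $0\leq j\leq\ell/w$, and the same holds after deleting any one coordinate of $\xi$. For a good $\xi$, a $1$-rich $y\in\cC(\xi)$ and an index $i$, we now define a family $\cF(y,i)$ of paths from $y$ with a common end.

Call a coordinate \emph{clear} if it is at distance at least $10^4\rho$ from $0$, from $1$ and from all gaps of level less than $w$. A clear coordinate makes no step unsafe, and all but $O(1)$ safe steps lead to a state in which a given coordinate is clear. Fix a first step leading to a $2$-rich state $y'$ with $y'_i$ clear, and delete the $i$th coordinate. From there, repeatedly allow the $\lceil\sqrt M\rceil$ smallest $1$-safe steps that lead to $2$-rich states. This gives a regular tree $\mathcal T$ of continuations which does not depend on $y_i'$. At least half of them keep the $i$th coordinate clear throughout, and these give paths from $y$. Let $\cF(y,i)$ consist of those among them with the most frequent end.

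For $\chi\in\Lambda^m$, let $\cG(i,\chi)$ be the set of good $\xi$ such that $\chi\cdot g$ is nonconstant on $\cF(y,i)$ for every $1$-rich $y\in\cC(\xi)$.

\begin{lemma}\label{lem:nondeg}
If $\chi_i\neq0$ then $\cG(i,\chi)$ has Haar measure at least $0.99$.
\end{lemma}

\begin{proof}
Put $\ell'=\ell-w$. For $t\in\mathcal T$ put $\tau(t)=\sum_{j\geq0}t_j\beta^{-jw}$, counting steps from $y'$. Write $d_n(x)$ for the greedy digits of $x$, and let
$$F(x)=\sum_{n\leq\ell'}nd_n(x)\beta^{-n}=\sum_{n\geq0}\beta^{-n}T^nx+O(\ell\beta^{-\ell'}).$$
Two members $t,t'$ of $\cF(y,i)$ have the same value of $\chi\cdot g$ only if $x=y'_i$ satisfies
\begin{equation}\label{eq:level}
F(x+\tau(t'))-F(x+\tau(t))=a(t,t'),
\end{equation}
where the number $a(t,t')$ depends on $\chi$ and the other coordinates of $y'$, but not on $y'_i$. Let $\psi(x)$ be the proportion of pairs in $\mathcal T^2$ which keep the coordinate $x$ clear and satisfy \eqref{eq:level}. We claim that $\int\psi\leq e^{-c\ell/k}$.

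For such a pair, the orbits of $x+\tau(t)$ and $x+\tau(t')$ stay in $[10^3\rho,1-10^3\rho]$ up to time $\ell'$. So their digits have no run longer than $k-9$. The level $n$ cylinders containing these two points, and the neighbouring cylinders, therefore have length at least $0.99\beta^{-n}$. Define $\delta_n$ and active times for these two points. Given $x$, $t$ and $t_0',\dots,t'_{j-1}$, Lemma \ref{lem:active} shows that at most one value of $t_j'$ leaves $[jw,jw+3k]$ without an active time. So, apart from a proportion $e^{-c\ell}$ of the $t'$, there are at least $c\ell/k$ active times in $[1,2\ell/3]$.

Fix $t,t'$, and put $\delta=\tau(t')-\tau(t)$. Let $n$ be such an active time, and let $b$ be the common endpoint of the two children of the level $n-1$ cylinder containing $x+\tau(t)$. Then $T^n(\cdot+\delta)$ is continuous within distance $\beta^{-n}/20$ of $b$. Take any $x_-<b<x_+$ within $c\beta^{-n}$ of $b$, with $c$ small. The difference $\delta_j(x_+)-\delta_j(x_-)$ is zero for $j<n$. It is at least $0.99$ for $j=n$, at least $-0.01$ for $n<j<n+10$, and always at least $-2$. Hence the values of $F(\cdot+\delta)-F$ at $x_-$ and $x_+$ differ, and one side of $b$ contains no solution of \eqref{eq:level}. Thus at each of these times a subcylinder of level $n+O(1)$ is free of solutions. The solutions with $c\ell/k$ such times have measure at most $e^{-c'\ell/k}$, which proves the claim.

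Put $L'=k^3L$ and condition on the coordinates of $\xi$ other than $\xi_i$. By Lemma \ref{lem:sound} we may assume that there are at most $e^{L'}$ possibilities for the other coordinates of $y'$. If $|\cC(\beta^\ell\xi)|\leq e^{L'}$ and $\chi\cdot g$ is constant on $\cF(y,i)$, then $\psi(y_i')\geq e^{-2L'}/4$. By the claim, $y_i'$ then lies in a fixed set $A$ of measure at most $4e^{3L'-c\ell/k}$. But $y_i'=T^Lu$ for a lift $u$ of $\beta^w\xi_i+\phi(\tau)$ with $\tau\in\Theta$, and the expected number of such points in $A$ is at most $|\Theta|e^{O(k^2)}\Leb(A)$. This tends to zero because $\ell\geq k^2L'$.
\end{proof}

\subsection{Perturbing the base}

Choose integers $W,H,R,K$ so that in the list $\ell,W,H,\log R,K$ each term is about a large fixed power of the one before. Choose $B\in[10H,10H+m]$ with $B\equiv1\bmod m$, and put
$$E=10BmR^3,\qquad D_j=10E+B(j+2mRj^2)\quad(1\leq j\leq R),\qquad\eta=\sum_{j=1}^R\beta^{-D_j\ell}.$$
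Then $10E+B\leq D_j\leq10.5E$, and the differences $D_j-D_{j'}$ with $j\neq j'$ are distinct. We consider bases $q$ with
\begin{equation}\label{eq:q}
|\log(q/\beta)-\eta|<\beta^{-30E\ell}.
\end{equation}

\emph{Block} $N$ is the time interval $[N\ell,(N+1)\ell]$, and \emph{epoch} $e$ consists of the blocks with $eE\leq N<(e+1)E$. We will choose a vector $y(0)$, and for each block $r$ a path, with data $C_r$ and $g_r$. Its steps and digits are then applied in base $q$:
$$y(n+w)=q^w(y(n)+t\one)-\sum_{j=1}^wd_{n+j}q^{w-j}.$$

Let $\nu_N$ be independent Gaussian vectors in $(\R\times V)^m$ with standard deviation $e^{-2W}$ in each direction. They serve only to smooth distributions on the torus. For $N$ in an epoch $e\geq6$, put $N_0=\max\{e-15,0\}E$ and $\xi_N=\phi(x_N)+\nu_N\in\T^m$, where
\begin{equation}\label{eq:xi}
x_N=\beta^{(N-N_0)\ell-L}\Bigl(y(N_0\ell)-\eta\sum_{N_0\leq r<(e-8)E}\beta^{-(r-N_0)\ell}\bigl(g_r+(r-N_0)\ell\,C_r(\beta^{-1})\bigr)\Bigr).
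\end{equation}
The points $\xi_N$ in the first six epochs are defined later. Note that $\xi_N$ depends only on paths in epochs up to $e-9$.

To explain \eqref{eq:xi}, we write $q^{-(n-N_0\ell)}y(n)=y(N_0\ell)+\sum_rq^{-(r-N_0)\ell}C_r(q^{-1})$, with the sum cut off at time $n$, and expand to first order in $\eta$. As long as $y(n)$ is bounded, this gives
\begin{equation}\label{eq:linear}
y(N\ell-L)=x_N+\omega+O(\beta^{-E\ell/2}),\quad\text{where }\omega\in\Lambda^m\text{ and }\|\omega\|=O(k^3\beta^w).
\end{equation}

A \emph{sample of type $i$} in an epoch is a set of at least $R/(3m)$ blocks which, for some $N$, consists of all blocks $r=N-D_j+W$ in that epoch with $r\equiv i\bmod m$. An epoch has at most $2Em$ samples. Each $N$ in an epoch $e\geq11$ gives a sample of each type, lying in epoch $e-11$ or $e-10$. We call an epoch \emph{good} if
\begin{enumerate}[(i)]
\item for each of its blocks, $\xi_N$ is good and $|\nu_N|\leq e^{-W}$;
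\item for each of its samples, of type $i$ say, and each $\chi\in\Lambda^m$ of height at most $e^{3W}$ with $\chi_i\neq0$, at least half the blocks $r$ of the sample have $\xi_r\in\cG(i,\chi)$.
\end{enumerate}

We say that a random epoch is \emph{equidistributed} if the points $\xi_N-\nu_N$ are independent of its $\nu_N$ and the following holds. Take at most $8^k$ of its blocks $N_a$, congruent modulo $B$, and vectors $\chi_a\in\Lambda^m$ of height at most $e^{3W}$, not all zero. Then the Fourier coefficient of $(\xi_{N_a}-\nu_{N_a})_a$ at $(\chi_a)_a$ has modulus at most $\exp(-e^H)$.

\begin{lemma}\label{lem:goodepoch}
An equidistributed epoch is good with probability at least $1-e^{-k}$.
\end{lemma}

\begin{proof}
There are $\exp(O(8^kmkW))$ characters of height at most $e^{3W}$. The Fourier coefficients of the Gaussian at all other characters sum to at most $\exp(-e^{3W/2})$. So the law of $(\xi_{N_a})_a$ is within $\exp(-e^W)$ of Haar measure in total variation. By Lemma \ref{lem:sound}, (i) fails with probability $O(Em\ell e^{-K})$.

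If (ii) fails for a given sample and a given $\chi$, then a proportion at least $3^{-8^k}$ of its subsets of size $8^k$ consist entirely of blocks with $\xi_r\notin\cG(i,\chi)$. By Lemma \ref{lem:nondeg} and Markov's inequality this has probability at most $3^{8^k}(0.01^{8^k}+\exp(-e^W))$. There are only $\exp(2^kk^{O(1)})$ choices of the sample and $\chi$.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $e\geq15$, and fix the paths before epoch $e-15$. Suppose epochs $e-15,\dots,e-9$ are fixed and good, and that each of their blocks $r$ has a fixed $1$-rich state $\tilde y_r\in\cC(\xi_r)$. Choose the paths in these blocks independently and uniformly from the families $\cF(\tilde y_r,r\bmod m)$. Then epoch $e$ is equidistributed.
\end{lemma}

\begin{proof}
The vector $C_r(\beta^{-1})$ is constant on each family. By \eqref{eq:xi}, the modulus of the Fourier coefficient is the product over $r$ of $|\E\exp(2\pi i\theta_r)|$, where
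$$\theta_r=\sum_b\sum_{j'}\beta^{(N_b-r-D_{j'})\ell-L}\,\frac{\chi_b\cdot g_r}{P'(\beta)}.$$
Choose $a$ and $i$ with $\chi_{a,i}\neq0$. By (ii) there are at least $R/(6m)$ blocks $r=N_a-D_j+W$ on whose family $\chi_a\cdot g_r$ is nonconstant. Discard the at most $8^k$ values of $j$ for which $N_a-N_b=D_j-D_{j'}$ for some $b\neq a$ and some $j'$.

For a remaining $r$, take two paths with different values of $\chi_a\cdot g_r$. The difference of these values is a nonzero element of $\Lambda$ of height at most $e^{4W}$. So the term $(b,j')=(a,j)$ of $\theta_r$ changes by an amount between $e^{-2W\ell}$ and $1/10$ in modulus. Every other term has $|N_b-r-D_{j'}|\geq H$. If its exponent is negative, the term is very small. If its exponent is positive, the term is very close to its trace, which is an integer. Together these terms change $\theta_r$ by at most $e^{5W-cH\ell/k^3}$ modulo $1$, which is negligible. A family has at most $\beta^\ell$ members, so $|\E\exp(2\pi i\theta_r)|\leq1-e^{-O(W\ell)}$. Since $R\geq e^{2H}$, the product is at most $\exp(-e^H)$.
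\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
We proceed in stages $s=0,1,\dots$. At stage $s$ the paths in epochs before $s$ and the $\nu_N$ in epochs up to $s+8$ are fixed, and the following two conditions hold.
\begin{enumerate}[(1)]
\item All epochs up to $s+8$ are good. Each of their blocks has a $1$-rich state $\tilde y_N\in\cC(\xi_N)$, and $|y(N\ell)-\tilde y_N|\leq e^{-W/2}$ however the paths not yet fixed are chosen from the families $\cF_r=\cF(\tilde y_r,r\bmod m)$.
\item Let $\mathbb P_s$ denote probability when the paths in epochs $s,\dots,s+8$ are independent and uniform in their families, and the later $\nu_N$ are random. Then
$$\Psi_s=\sum_{j=0}^62^j\,\mathbb P_s(\text{epoch }s+9+j\text{ is not good})\leq1/2.$$
\end{enumerate}
By (1), every step taken is $0.99$-safe for the vector $y(n)$ to which it is applied.

\textbf{The inductive step.} By averaging, we can fix the paths in epoch $s$ and the $\nu_N$ in epoch $s+9$ so that the conditional value of $\Psi_s$ is at most $1/2$. Epoch $s+9$ is now determined, so it is good.

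We define its states $\tilde y_N$ in order. Choose the undecided earlier paths in any way. By \eqref{eq:linear}, the coordinates of $\xi_N$ have lifts within $2e^{-W}$ of those of $y(N\ell-L)$. Add to them the element of $\Theta$ formed by the last $L/w$ steps, and apply $T^L$. Since those steps are $0.99$-safe, the result is a state $\tilde y_N\in\cC(\xi_N)$ within $3\beta^Le^{-W}$ of $y(N\ell)$. It is within $2\beta^\ell e^{-W/2}$ of the $2$-rich end of $\cF_{N-1}$, so it is $1$-rich. A different choice of the undecided paths leaves each $C_r(\beta^{-1})$ unchanged, and so moves $y(N\ell)$ by $O(\beta^{-E\ell/2})$. This gives (1). Lemmas \ref{lem:goodepoch} and \ref{lem:equi} give $\Psi_{s+1}\leq1/4+64e^{-k}$, which is (2).

\textbf{The initial stage.} Let $(\xi_i,u_i)$, $i\leq m$, be independent copies of the coupling of Haar and Parry measure, and let $u'$ be independent and uniform in $[0,1]^m$. Put
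$$y(0)=T^Lu+\beta^{-7E\ell}u',\qquad\xi_N=\beta^{N\ell}\xi+\nu_N\quad\text{in epochs }0,\dots,5.$$
Each coordinate satisfies the following with probability $1-O(\rho)$: the map $T^L$ is defined and continuous within distance $0.9\rho\beta^{-L}$ of $u_i$, and $T^Lu_i\in[11\rho,1-11\rho]$. By Lemma \ref{lem:rich}, with probability at least $c$ this holds for all $i$ and $T^Lu$ is $2$-rich. On this event we construct the states $\tilde y_N$ as above, for as long as the epochs are good, regarding $u$ as the position at time $-L$ followed by zero steps. In epochs up to $5$ we do so without reference to $u'$, whose effect there is $O(\beta^{-E\ell})$.

Epochs $0,\dots,14$ are equidistributed. Indeed, in the frequency $\sum_a\chi_a\beta^{N_a\ell}$ the last nonzero term dominates, because the $N_a$ differ by at least $B$. In epochs up to $5$ the Fourier coefficient therefore vanishes. In epochs $6$ and $7$ it is $O(\beta^{-E\ell/2})$, because the Parry density has bounded variation. In epochs $8,\dots,14$ the same bound follows by integrating over $u'$, since \eqref{eq:xi} then involves only paths in epochs up to $5$. Lemma \ref{lem:equi} covers epoch $15$. By Lemma \ref{lem:goodepoch} and Markov's inequality, some outcome satisfies (1) and (2) with $s=0$.

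\textbf{Conclusion.} The same initial stage serves for every $q$ satisfying \eqref{eq:q} and every starting vector $y$ within $\beta^{-30E\ell}$ of $y(0)$. Here we keep the original $y(0)$ in \eqref{eq:xi}, as the change is absorbed by the error term in \eqref{eq:linear}. Let $\mathcal O$ be this open set of pairs. For $(q,y)\in\mathcal O$ the induction produces an infinite sequence of $0.99$-safe steps $t_j$. Put $t=\sum_jt_jq^{-jw}$. At time $jw$ the orbit of $y_i+t$ is within $0.6\rho\beta^{-w}$ of $y_i(jw)+t_j$. The gaps in base $q$ differ from those in base $\beta$ by $O(\eta)$. So this orbit never meets $J_q$, and $y_i+t\in\U_q$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

It remains to realise a point of $\mathcal O$ on the $m$ branches of a single point $x$.

\begin{lemma}\label{lem:tree}
Let $\mathcal O\subset(\beta,\beta+8^{-k})\times(10\rho,1-10\rho)^m$ be open and nonempty. There are distinct words $v_1,\dots,v_m$ of a common length $n$, an open interval of bases $q$, and continuous functions $x(q)\in(10\rho,1-10\rho)$ and $y(q)$ on it, with the following properties. We have $(q,y(q))\in\mathcal O$ and $x=\pi_q(v_i0^\infty)+q^{-n}y_i$ for all $i$. For each $|t|\leq\rho$, the prefixes of length $n$ of the expansions of $x+q^{-n}t$ are exactly $v_1,\dots,v_m$.
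\end{lemma}

\begin{proof}
For these bases the unique expansions are exactly the elements of $S_k$. Indeed, in a unique expansion the tail following $01^k$ would have value less than $q^k(1-\pi_q(1^k0^\infty))=O(4^{-k})$, which is too small to follow a digit $1$. The word $10^k$ is excluded by symmetry. The greedy expansion of $1$ begins with $1^k0^k$, so $1\notin\U_q$. We also note that if a point of $[9\rho,1-9\rho]$ is pulled back along an alternating word, then none of its preimages lies in $J_q$.

We may assume that $\mathcal O$ is a box, and we use induction on $m$. For $m=1$ take the empty word. Suppose the first $m-1$ coordinates have been treated. Pick $q'$ in the resulting interval, and any admissible $y_m$. By Lemma \ref{lem:known}(c) there are $a,b\in S_k$ with $\pi_{q'}(0a)=\pi_{q'}(1b)$. This point lies in the interior of $J_{q'}$, because $1\notin\U_{q'}$. For large $p$ consider the words
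$$0a_1\dots a_pAv_i\quad(i<m),\qquad1b_1\dots b_pA',$$
where $A$ and $A'$ are alternating words of lengths $p$ and $p+n$, beginning with $1-a_p$ and $1-b_p$ respectively. Attach the values $y_i(q)$ and $y_m$ to their ends. The first $m-1$ words give one function of $q$ and the last word gives another. As $p\to\infty$ these converge uniformly to $\pi_q(0a)$ and $\pi_q(1b)$, whose difference changes sign at $q'$ by transversality. So they agree at a base close to $q'$. Near that base we keep them equal by adjusting $y_m$, and we take their common value as the new $x(q)$.

This point lies in the interior of $J_q$. Along $a_1\dots a_p$ and $b_1\dots b_p$ the orbits stay close to the compact set $\pi_{q'}(S_k)$, which misses $J_{q'}$. Along $A$ and $A'$ they miss $J_q$ by the remark above. So the only further branching is that given by the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
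Apply Lemma \ref{lem:tree} to the set $\mathcal O$ of Proposition \ref{prop:open}. For each $q$ in the resulting interval, choose $|t|\leq\rho$ with $y_i(q)+t\in\U_q$ for all $i$. Then $x(q)+q^{-n}t$ has exactly $m$ expansions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thmA}, for large $m$ almost every $q\in\B_m$ satisfies $\kappa(q)\leq1/m$. Together with Lemma \ref{lem:kappa} this gives both upper bounds. Theorem \ref{thmB} with $m=\lfloor(1-\epsilon)2^k\log4\rfloor$ gives the matching lower bounds, since $2-q_k\sim2^{-k}$. For general $m$, the least $k$ allowed by Theorem \ref{thmB} gives $m(2-b_m)\geq(1-\epsilon-o(1))\log2$.
\end{proof}

\end{document}
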